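\documentclass{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}
\newcommand{\diff}{D_+^{\beta_+}D_-^{\beta_-}}
\newcommand{\dual}{{L^{q'}_tL^{r'}_x}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Bennett, Bez, Guti\'errez and Lee on $L^2_{x,v}\to L^q_tL^r_x$ smoothing estimates for spherical velocity averages in hyperbolic Sobolev spaces. The singular weight in the dual estimate is majorised by a gamma density, whose Fourier transform in time is explicit. The estimate then comes from the formula for the Poisson kernel and Young's inequality. All dimensions and exponents are treated at once, without Strichartz estimates, stationary phase or dyadic decompositions. A short supplement recovers the critical case, which is due to Bez, Cunanan and Lee.
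\end{abstract}


\title[Elementary estimates for the kinetic transport equation]{An elementary proof of the hyperbolic Sobolev estimates for the kinetic transport equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The kinetic transport equation
\[
(\partial_t+v\cdot\nabla)F=0,\qquad F(x,v,0)=f(x,v),
\]
is solved by $F(x,v,t)=f(x-tv,v)$. Although $F$ is no smoother than $f$, its averages in $v$ gain regularity \cite{GLPS}. Our subject is the average
\[
\rho f(x,t)=\int_{\Sph}f(x-tv,v)\dd\sigma(v),\qquad (x,t)\in\R^d\times\R,
\]
taken with respect to surface measure, and the estimate
\begin{equation}\label{e:main}
\|\diff\rho f\|_{L^q_tL^r_x}\le C\|f\|_{L^2(\R^d\times\Sph)}.
\end{equation}
The operator $\diff$ combines a classical and a hyperbolic derivative, and its symbol is
\[
m(\xi,\tau)=(|\xi|+|\tau|)^{\beta_+}\big||\xi|-|\tau|\big|^{\beta_-}.
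\]
Dilations force the relation
\begin{equation}\label{e:scaling}
\beta_++\beta_-=\frac dr+\frac1q-\frac d2.
\end{equation}

For $q=r=2$, such estimates were found by Bournaveas and Perthame \cite{BP} when $d=2,3$, and by Bournaveas and Guti\'errez \cite{BG} in all dimensions. Bennett, Bez, Guti\'errez and Lee treated general $q$ and $r$, and identified the threshold
\[
\beta_+^*=\min\bigg\{\frac{d+1}{2r}-\frac12,\ \frac dr+\frac1q-\frac{d+1}4\bigg\}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{BBGL}}]\label{t:main}
Assume $d\ge2$, $2\le q,r<\infty$ and \eqref{e:scaling}.
\begin{enumerate}
\item When $\frac1q\le\frac{d-1}2(\frac12-\frac1r)$, the condition $\beta_+<\beta_+^*$ is necessary and sufficient for \eqref{e:main}.
\item When $\frac1q>\frac{d-1}2(\frac12-\frac1r)$, the condition $\beta_+<\beta_+^*$ is sufficient for \eqref{e:main}, and $\beta_+\le\beta_+^*$ is necessary.
\end{enumerate}
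\end{theorem}

Both proofs of sufficiency in \cite{BBGL} decompose the multiplier dyadically in the distance to the light cone, and both rest on the same bound for the pieces. That bound is interpolated from the Strichartz estimates for the wave equation. For $d\ge4$ the argument uses the Keel--Tao endpoint \cite{KT}, and each of the dimensions $d=2$ and $d=3$ requires a further argument of its own. Starting from the same bound, Bez, Cunanan and Lee \cite{BCL} later showed by bilinear interpolation that $\beta_+=\beta_+^*$ is allowed in case (2). We know of no other proof of Theorem \ref{t:main}.

Our purpose is to give a simpler one. As in \cite{BBGL}, we pass to a dual statement. Throughout, we write
\[
\gamma=(d-1)\Big(\frac12-\frac1r\Big).
\]

\begin{theorem}\label{t:weighted}
Let $d\ge2$, $2\le q,r<\infty$, $a\in\R$ and $b=a+d-\frac{2d}r-\frac2q$. The inequality
\begin{equation}\label{e:weighted}
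\int_{\R^{d+1}}|\xi|^{-b}(|\xi|-|\tau|)_+^{a-1}|\widehat g(\xi,\tau)|^2\dd\xi\dd\tau\le C\|g\|_{\dual}^2
\end{equation}
holds for all Schwartz functions $g$ if $a>0$ and $a+\gamma>\frac2q$. It can hold only if $a>0$ and $a+\gamma\ge\frac2q$.
\end{theorem}

The left-hand side of \eqref{e:weighted} is monotone in the weight, so we are free to replace the weight by a convenient majorant. At unit scale we choose
\begin{equation}\label{e:w}
w(\xi,\tau)=(|\xi|-\tau)_+^{a-1}\,e^{-(|\xi|-\tau)}\,e^{-|\xi|}.
\end{equation}
For $a>0$, the substitution $\lambda=|\xi|-\tau$ and Euler's integral give
\begin{equation}\label{e:euler}
\int_\R e^{it\tau}w(\xi,\tau)\dd\tau=\Gamma(a)\,(1+it)^{-a}\,e^{-(1-it)|\xi|}.
\end{equation}
The last factor is the symbol of the Poisson semigroup at a complex time, and it decays like $|t|^{-\gamma}$ as an operator from $L^{r'}$ to $L^r$. The singularity at the cone contributes the further decay $|t|^{-a}$. The condition $a+\gamma>\frac2q$ says exactly that the combined decay is enough for Young's inequality in time. Because the two rates are added \emph{before} integrating in time, it does not matter whether $(q,r)$ is wave-admissible. This is what removes the Keel--Tao endpoint and the special dimensions from the proof.

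The tools are classical. Combining a fixed-time decay estimate with a convolution inequality in time is the usual $TT^*$ method \cite{GV,KT}, and Fourier transforms of powers of the distance to a surface are familiar from restriction theory \cite{Str}. What we add is the use of the majorant \eqref{e:w}, which lets that method reach the whole of Theorem \ref{t:main} in one step.

\section{Overview and organisation}

\subsection*{Section \ref{s:pre}} We prove two known facts, one on the Poisson kernel and one on the heat flow. With these proofs included, Theorem \ref{t:main} depends only on textbook integral formulae, the theorems of Plancherel and Riesz--Thorin, and the inequalities of H\"older, Minkowski and Young.

\subsection*{Section \ref{s:dual}} Theorem \ref{t:main} is reduced to Theorem \ref{t:weighted}.

\subsection*{Section \ref{s:proof}} Theorem \ref{t:weighted} is proved. This finishes the proof of Theorem \ref{t:main}.

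\subsection*{Section \ref{s:further}} As a supplement, we treat the critical case, the unit ball and the cone multiplier.

\section{Notation and preliminaries}\label{s:pre}

\subsection{Notation}
We use the Fourier transform $\widehat h(\xi)=\int h(x)e^{-ix\cdot\xi}\dd x$. It acts on both variables of a function $g(x,t)$, and only on the variable $x$ of a function $f(x,v)$. We write $g(t)=g(\cdot,t)$, and $\nabla$ and $\Delta$ act in $x$. For any real $c$, the expression $\lambda_+^c$ means $\lambda^c$ if $\lambda>0$ and $0$ otherwise. The constants implicit in $\lesssim$ and $\sim$ depend only on $d$ and the exponents.

\subsection{Preliminary observations}
Let $P(t)$ be the operator on $\R^d$ with symbol $e^{-(1-it)|\xi|}$. It is well known that wave kernels can be obtained by continuing the Poisson kernel analytically (see, for example, \cite{Z}). The dispersive estimate can be read off from the resulting formula.

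\begin{lemma}\label{l:poisson}
For $2\le r\le\infty$ and $t\in\R$ we have $\|P(t)h\|_{r}\lesssim|1+it|^{-\gamma}\|h\|_{r'}$.
\end{lemma}

\begin{proof}
For $z>0$ the Poisson kernel is given by
\[
\frac1{(2\pi)^d}\int_{\R^d}e^{ix\cdot\xi-z|\xi|}\dd\xi=\frac{c_d\,z}{(z^2+|x|^2)^{(d+1)/2}};
\]
see \cite[Chapter III, \S2]{Stein}. Both sides are analytic in $\operatorname{Re}z>0$, where $z^2+|x|^2\notin(-\infty,0]$, so we may take $z=1-it$. In the product
\[
z^2+|x|^2=\big(1-i(t-|x|)\big)\big(1-i(t+|x|)\big),
\]
both factors have modulus at least $1$, and one has modulus at least $|z|$. The kernel of $P(t)$ is therefore bounded by $c_d|z|^{-(d-1)/2}$, which settles $r=\infty$. Plancherel's theorem gives $r=2$, and the Riesz--Thorin theorem gives the rest.
\end{proof}

The second fact will be used to pass from one scale to all scales. It is a form of the Littlewood--Paley embedding $L^p\subset\dot B^0_{p,2}$. The proof is a heat flow version of the argument in \cite[Chapter IV, \S2]{Stein}; compare \cite{IP}.

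\begin{lemma}\label{l:heat}
For $1<p\le2$ we have $\int_0^\infty\|\nabla e^{s\Delta}h\|_p^2\dd s\lesssim\|h\|_p^2$.
\end{lemma}

\begin{proof}
By linearity, density and Fatou's lemma, we may assume that $h\in C_c(\R^d)$ is nonnegative and nonzero. Then $u=e^{s\Delta}h$ is positive with Gaussian decay, while $\nabla u/u$ and $\Delta u/u$ grow at most polynomially in $x$. Integration by parts gives $\frac{\mathrm d}{\mathrm ds}\int u^p=-p(p-1)\int u^{p-2}|\nabla u|^2$. Hence, by H\"older's inequality,
\[
\|\nabla u\|_p^2\le\|u\|_p^{2-p}\int_{\R^d}u^{p-2}|\nabla u|^2\dd x=-\frac1{2(p-1)}\frac{\mathrm d}{\mathrm ds}\|u\|_p^2 .
\]
Now integrate in $s$.
\end{proof}

\section{Dual analysis}\label{s:dual}

The computation in this section is the one behind the duality principle in \cite[Theorem 4.1]{BBGL}. Set
\[
a=\frac{d-1}2+2\beta_-,\qquad b=\frac{d-1}2-2\beta_+ .
\]
Then \eqref{e:scaling} is the relation between $a$ and $b$ in Theorem \ref{t:weighted}.

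\begin{lemma}\label{l:dual}
With these parameters, \eqref{e:main} is equivalent to \eqref{e:weighted}.
\end{lemma}

\begin{proof}
The spatial Fourier transform of $f(x-tv,v)$ is $e^{-itv\cdot\xi}\widehat f(\xi,v)$. Thus $\diff\rho f$ acts on a Schwartz function $g$ by
\[
\langle\diff\rho f,g\rangle=\frac1{(2\pi)^d}\int_{\R^d}\int_{\Sph}\widehat f\;\overline G\dd\sigma\dd\xi,\qquad G(\xi,v)=(m\widehat g)(\xi,-v\cdot\xi).
\]
If $\|G\|_2\lesssim\|g\|_{\dual}$ for all $g$, then this integral converges absolutely for every $f\in L^2$, and \eqref{e:main} follows by duality. Conversely, \eqref{e:main} implies this bound on $G$: take $\widehat f=\mathbf 1_EG$, and let the compact set $E$ exhaust $\{(\xi,v):|v\cdot\xi|<|\xi|\}$.

For a unit vector $e$, the image of $\sigma$ under $v\mapsto v\cdot e$ has density $|\mathbb S^{d-2}|(1-\lambda^2)_+^{(d-3)/2}$. Consequently
\[
\|G\|_2^2=|\mathbb S^{d-2}|\int_{\R^{d+1}}\frac{m(\xi,\tau)^2}{|\xi|}\Big(1-\frac{\tau^2}{|\xi|^2}\Big)_+^{\frac{d-3}2}|\widehat g(\xi,\tau)|^2\dd\xi\dd\tau .
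\]
Since $|\xi|+|\tau|\sim|\xi|$ when $|\tau|<|\xi|$, this is comparable to the left-hand side of \eqref{e:weighted}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} from Theorem \ref{t:weighted}]
By \eqref{e:scaling},
\[
2(\beta_+^*-\beta_+)=\min\{a+\gamma-\tfrac2q,\ a\}.
\]
So $\beta_+<\beta_+^*$ is always sufficient and $\beta_+\le\beta_+^*$ is always necessary. In case (1) we have $\gamma\ge\frac2q$. The minimum is then $a$, which must be strictly positive.
\end{proof}

\section{Proof of Theorem \ref{t:weighted}}\label{s:proof}

\subsection{Sufficiency}
Let $a>0$ and $a+\gamma>\frac2q$. We first prove that the weight \eqref{e:w} satisfies
\begin{equation}\label{e:key}
\int_{\R^{d+1}}w\,|\widehat g|^2\dd\xi\dd\tau\lesssim\|g\|_{\dual}^2,
\end{equation}
and then average over dilations.

\begin{proof}[Proof of \eqref{e:key}]
Since $a>0$, the weight $w$ is integrable. We expand $|\widehat g|^2$ as a double integral in time, and apply \eqref{e:euler} and Plancherel's theorem in $x$. This gives
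\begin{equation}\label{e:identity}
\int_{\R^{d+1}}w\,|\widehat g|^2\dd\xi\dd\tau=(2\pi)^d\,\Gamma(a)\iint_{\R^2}\frac{\langle P(t-t')g(t'),g(t)\rangle}{(1+i(t-t'))^a}\dd t'\dd t .
\end{equation}
Put $k(t)=|1+it|^{-a-\gamma}$. By Lemma \ref{l:poisson} and Young's inequality, the right-hand side is at most a constant multiple of
\begin{equation}\label{e:young}
\iint_{\R^2}k(t-t')\,\|g(t')\|_{r'}\|g(t)\|_{r'}\dd t'\dd t\le\|k\|_{q/2}\,\|g\|_{\dual}^2 .
\end{equation}
Finally, $\|k\|_{q/2}<\infty$ because $a+\gamma>\frac2q$.
\end{proof}

\begin{proof}[Proof that \eqref{e:key} implies \eqref{e:weighted}]
For $\tau\ge0$ we have $w\ge e^{-2|\xi|}(|\xi|-|\tau|)_+^{a-1}$. Applying \eqref{e:key} to the two functions $g(sx,\pm st)$ and adding, we obtain
\begin{equation}\label{e:scale}
s^b\int_{\R^{d+1}}e^{-2s|\xi|}(|\xi|-|\tau|)_+^{a-1}|\widehat g|^2\dd\xi\dd\tau\lesssim\|g\|_{\dual}^2\qquad(s>0).
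\end{equation}
Indeed, the dilation produces $s^{a-d-2}$ on the left and $s^{-2d/r'-2/q'}$ on the right, and their quotient is $s^b$. Note that $b=(a+\gamma-\frac2q)+(d+1)(\frac12-\frac1r)\ge0$, so that
\[
\int_0^\infty s^be^{-2s|\xi|}\,|\xi|^2e^{-2s^2|\xi|^2}\,s\dd s=c\,|\xi|^{-b}
\]
with $0<c<\infty$. Apply \eqref{e:scale} to the components of $\nabla e^{s^2\Delta}g$ and integrate against $s\dd s$. It follows that the left-hand side of \eqref{e:weighted} is at most a constant multiple of
\[
\int_0^\infty\|\nabla e^{s^2\Delta}g\|_{\dual}^2\,s\dd s
\le\bigg\|\Big(\int_0^\infty\|\nabla e^{s^2\Delta}g(t)\|_{r'}^2\,s\dd s\Big)^{1/2}\bigg\|_{L^{q'}_t}^2
\lesssim\|g\|_{\dual}^2 .
\]
Here we used Minkowski's inequality, which applies since $q'\le2$, and then Lemma \ref{l:heat} with $p=r'$.
\end{proof}

\subsection{Necessity}
Both conditions come from a Gaussian version of the Knapp example in \cite[Section 5.2]{BBGL}. Write $x=(x',x_d)$ and $\xi=(\xi',\xi_d)$. For $0<\delta\le1$ let
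\[
g(x,t)=\exp\big(-\delta|x'|^2-(x_d+t)^2-\delta^2t^2\big).
\]
Then $\|g\|_{\dual}^2\sim\delta^{-\frac{d-1}{r'}-\frac2{q'}}$ and
\[
\widehat g(\xi,\tau)=\Big(\frac\pi\delta\Big)^{\frac{d+1}2}\exp\Big(-\frac{|\xi'|^2}{4\delta}-\frac{\xi_d^2}4-\frac{(\tau-\xi_d)^2}{4\delta^2}\Big).
\]
Consider the region where $|\xi'|\le\sqrt\delta$, $1\le\xi_d\le2$ and $0<|\xi|-\tau<\delta$. There we have $|\xi|\sim1$, $\tau>0$ and $0\le|\xi|-\xi_d\le\delta$. Hence $|\tau-\xi_d|\le\delta$ and $|\widehat g|^2\sim\delta^{-(d+1)}$. So \eqref{e:weighted} implies
\[
\int_0^\delta\lambda^{a-1}\dd\lambda\lesssim\delta^{\,d+1-\frac{d-1}2-\frac{d-1}{r'}-\frac2{q'}}=\delta^{\frac2q-\gamma}.
\]
The integral is finite only if $a>0$, and letting $\delta\to0$ then gives $a\ge\frac2q-\gamma$. Theorems \ref{t:weighted} and \ref{t:main} are proved. \qed

\section{Further results and remarks}\label{s:further}

\subsection{The critical case}
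The identity \eqref{e:identity} also gives a short proof of the one case that Theorem \ref{t:main} leaves undecided.

\begin{proposition}[{\cite{BCL}}]\label{p:critical}
In Theorem \ref{t:weighted}, inequality \eqref{e:weighted} also holds when $a=\frac2q-\gamma>0$. Hence \eqref{e:main} holds at $\beta_+=\beta_+^*$ in case \textup{(2)} of Theorem \ref{t:main}.
\end{proposition}

When $q=2$ we borrow from \cite{BCL,KT} the idea of using neighbouring spatial exponents. We carry it out with the splitting by height from Marcinkiewicz's interpolation theorem.

\begin{proof}
The passage from \eqref{e:key} to \eqref{e:weighted} is unchanged, so only \eqref{e:key} is needed. If $q>2$, then $k(t)\le|t|^{-2/q}$. In \eqref{e:young} we may then use the Hardy--Littlewood--Sobolev inequality, which states that convolution with $|t|^{-2/q}$ maps $L^{q'}(\R)$ to $L^q(\R)$ for $2<q<\infty$ \cite[Chapter V, \S1]{Stein}. If $q=r=2$, then $a=1$, so $w\le1$ and Plancherel's theorem suffices.

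Now let $q=2<r$, so that $0<\gamma<1$ and $a-1=-\gamma$. Put $p=r'$ and
\[
\frac1{p_\pm}=\frac1p\pm\varepsilon,\qquad\gamma_\pm=\gamma\pm(d-1)\varepsilon,
\]
where $\varepsilon>0$ is so small that $1<p_\pm<2$ and $0<\gamma_\pm<1$. For $R>0$ define
\[
Q_R(g)=\int_{\tau<|\xi|}e^{-R(|\xi|-\tau)}e^{-|\xi|}\,|\widehat g|^2\dd\xi\dd\tau .
\]
The identity \eqref{e:identity} holds for $Q_R$ with $(R+it)^{-1}$ in place of $\Gamma(a)(1+it)^{-a}$, and it is valid for any measurable $g$ dominated by a Schwartz function. Since $\int_\R|R+it|^{-1}|t|^{-\gamma_\pm}\dd t\sim R^{-\gamma_\pm}$, Lemma \ref{l:poisson} and Young's inequality give
\[
Q_R(g)\lesssim R^{-\gamma_\pm}\|g\|_{L^2_tL^{p_\pm}_x}^2 .
\]

Set $A=R^{-(d-1)/(2p)}$, so that $R^{\gamma-\gamma_\pm}=A^{2(p-p_\pm)/p_\pm}$. Split $g=g_++g_-$, where $g_+$ is the restriction of $g$ to the set on which $|g(x,t)|>A\|g(t)\|_p$. Using $\Gamma(\gamma)\lambda^{-\gamma}=\int_0^\infty R^{\gamma-1}e^{-R\lambda}\dd R$ and $Q_R(g)\le2Q_R(g_+)+2Q_R(g_-)$, we get
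\begin{align*}
\int_{\R^{d+1}}w\,|\widehat g|^2\dd\xi\dd\tau&\lesssim\int_0^\infty R^\gamma Q_R(g)\,\frac{\mathrm dR}R\\
&\lesssim\sum_\pm\int_\R\int_0^\infty\Big(A^{p-p_\pm}\|g_\pm(t)\|_{p_\pm}^{p_\pm}\Big)^{2/p_\pm}\,\frac{\mathrm dA}A\dd t .
\end{align*}
It remains to bound the inner integral by $C\|g(t)\|_p^2$. By homogeneity we may assume $\|g(t)\|_p=1$. Since $p_+<p<p_-$, the quantity in parentheses is at most $1$, so we may drop the power $2/p_\pm>1$. By Fubini's theorem, the integral that remains equals $1/|p-p_\pm|$.
\end{proof}

\subsection{The ball and the cone multiplier}
Let $\kappa>-1$, and replace $\sigma$ by the measure $(1-|v|^2)_+^\kappa\dd v$. Its image under $v\mapsto v\cdot e$ has density proportional to $(1-\lambda^2)_+^{\kappa+(d-1)/2}$. The only effect on Lemma \ref{l:dual} is that $a$ and $b$ both increase by $\kappa+1$. Hence Theorem \ref{t:main} and Proposition \ref{p:critical} hold with $\beta_+^*+\frac{\kappa+1}2$ in place of $\beta_+^*$. This recovers \cite[Theorem 4.4]{BBGL} and \cite[Theorem 2.1]{BCL}; the unit ball is the case $\kappa=0$.

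Finally, the cone multiplier $\mathcal C^\alpha$ of \cite{BBGL} has symbol $(1-\tau^2/|\xi|^2)_+^\alpha\,\phi(|\xi|)$, with $\phi$ smooth and supported in $[\frac12,2]$. The squared modulus of this symbol is at most a constant multiple of the weight in \eqref{e:scale} with $s=1$ and $a=2\alpha+1$. By duality, $\mathcal C^\alpha$ maps $L^2_{t,x}$ to $L^q_tL^r_x$ whenever
\[
\alpha>-\frac12\qquad\text{and}\qquad\alpha\ge\frac1q+\frac{d-1}{2r}-\frac{d+1}4 .
\]
These are the bounds of \cite[Theorem 1.3]{BBGL}, together with the critical ones of \cite{BCL}.

\end{document}
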